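\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Db}{\partial_t^{\beta}}
\DeclareMathOperator{\sgn}{sign}

\title{\bf A Direct Proof of Well-Posedness for Quasi-Linear (Stochastic)
Equations with Time-Fractional Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, R\"ockner and da Silva on monotone
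evolution equations with a time-fractional derivative on a Gelfand triple. The
solution comes from one application of the Browder--Minty theorem. The equation
is not approximated and no semigroup theory is used. The result applies to
time-fractional porous medium and $p$-Laplace equations, with or without
additive noise.
\end{abstract}

\section{Introduction}

Derivatives of fractional order in time are a standard way to describe media
with memory. The model case is the subdiffusion equation $\Db(u-x)=\Delta u$
with initial value $x$, where $0<\beta<1$ and
\[
 \Db(u-x)(t)=\frac{1}{\Gamma(1-\beta)}\frac{d}{dt}\int_0^t(t-s)^{-\beta}(u(s)-x)\,ds
\]
is the Caputo derivative. We refer to \cite{MK00} for the physical background
and to \cite{CKK15} for such equations with random forcing.

This paper concerns the nonlinear equation
\begin{equation}\label{eq:intro}
 \Db(u-x)+A(t,u(t))=f(t),\qquad 0<t<T,
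\end{equation}
where $V\subseteq H\subseteq V^*$ is a Gelfand triple and
$A(t,\cdot)\colon V\to V^*$ is monotone and coercive. The linear case is due to
Zacher \cite{Za09}. Vergara and Zacher \cite{VZ15} proved decay estimates for
the porous medium and $p$-Laplace equations, assuming that solutions exist.
Well-posedness of \eqref{eq:intro}, and of its version with additive noise, was
then established by Liu, R\"ockner and da Silva \cite{LRS18}.

Their proof follows Lions \cite{Li69} and Stannat \cite{St99}. It identifies
$-\Db$, by means of operator cores, with the generator of a subordinated shift
semigroup. It then solves the equations in which this generator is replaced by
its Yosida approximations, and passes to the limit by pseudo-monotonicity. In
\cite{LRS21} the same authors shortened the uniqueness proof by an exponentially
weighted dissipativity estimate. They also treated more general kernels and
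weakly monotone operators, which we do not consider. Existence there rests on
the same semigroup scheme. Recent work on related equations also proceeds by
Yosida or Galerkin approximation, see e.g.\ \cite{ASS25,CGY26}.

We show that for \eqref{eq:intro} these steps can be omitted. The proof rests
on three observations.
\begin{enumerate}
\item If the unknown is written as the fractional integral of order $\beta/2$
of an $L^2$-function, then $\Db$ becomes a bounded and coercive bilinear form on
$L^2$. The whole left-hand side of \eqref{eq:intro} is then an everywhere
defined monotone operator, to which the Browder--Minty theorem applies.
\item Indicator functions of time intervals are admissible test functions.
Testing with them gives the integrated equation, including its initial
condition.
\item The theorem of \cite{LRS18} also asks for an extension to the half-line
that is square integrable in $H$. It is obtained by subtracting from the
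solution its own translate by $T$.
\end{enumerate}
Apart from the Browder--Minty theorem, which the earlier proofs use in a
stronger form as their first step, the deterministic argument needs only
Plancherel's theorem and elementary facts on convolutions. It also allows
initial values in $H$.

We should say which ideas come from elsewhere. The coercivity of a fractional
derivative in the Sobolev space of half its order was used, with the
Lax--Milgram lemma, by Ervin and Roop \cite{ER06} in the space variable and by Li
and Xu \cite{LX09,LX10} in time. Their treatment of linear equations is the
closest precedent for our first observation; see \cite{EFW26} for another
coercive formulation of a linear problem. Fontes \cite{Fo09} combined half-order
time derivatives with monotonicity for $p$-parabolic equations, and splitting
the linear part of a Hammerstein equation is a classical device \cite{BG69}.
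Our uniqueness argument is that of \cite{LRS21}, with a direct proof of the
estimate (cf.\ \cite{PTW15} for exponential weights). The reduction of the
stochastic equation to the deterministic one is taken from \cite{LRS18}. We have
not found the present existence proof in the literature.

The restriction $\beta<1$ is essential, because the coercivity constant is
$\cos(\pi\beta/2)$. For the classical case $\beta=1$ see \cite{Li69,LR15,Z90}.

Section 2 contains the deterministic and stochastic theorems and their proofs.
Section 3 treats the two model examples.

\section{Main Results}

Let $H$ be a real separable Hilbert space and $V$ a real reflexive Banach space,
embedded continuously and densely in $H$, so that
\[
 V\subseteq H\equiv H^*\subseteq V^*.
\]
Since $H$ is dense in $V^*$, both $V^*$ and $V$ are separable. We write
$\la\cdot,\cdot\ra$ for the duality pairing and for the inner product of $H$.
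Fix $\beta\in(0,1)$, $T\in(0,\infty)$ and $\alpha>1$, and put
$\alpha':=\alpha/(\alpha-1)$.

Functions on $[0,\infty)$ are extended by zero to $\R$, and identities between
them are meant $dt$-a.e. For $\theta>0$ let
$g_\theta(t):=t^{\theta-1}/\Gamma(\theta)$, $t>0$. Recall that
$g_\theta*g_\kappa=g_{\theta+\kappa}$ and that $g_\theta$ has Laplace transform
$\lambda^{-\theta}$ for $\operatorname{Re}\lambda>0$. For locally integrable
$V^*$-valued $w$ and $h$ we write $\Db w=h$ if $h$ is the weak derivative of
$g_{1-\beta}*w$ on $\R$. This means that
\begin{equation}\label{eq:def}
 g_{1-\beta}*w=g_1*h,\qquad\text{or equivalently}\qquad w=g_\beta*h .
\end{equation}
To pass between the two forms, convolve with $g_\beta$ and differentiate, or
convolve with $g_{1-\beta}$. Both forms also make sense for functions given only
on $(0,T)$. In this sense we consider the equation
\begin{equation}\label{eq:main}
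 \Db(u-x)+A(t,u(t))=f(t),\qquad 0<t<T.
\end{equation}

The map $A\colon[0,\infty)\times V\to V^*$ is assumed to be such that
$t\mapsto A(t,u(t))$ is measurable whenever $u\in L^1([0,\infty);V)$, and hence
whenever $u$ is locally integrable. As in \cite{LRS18}, we require the following
for some $\delta>0$, $C\ge0$, $g\in L^1([0,\infty);\R_+)$ and all $t\ge0$,
$v,v_1,v_2\in V$.
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $s\mapsto\la A(t,v_1+sv_2),v\ra$ is continuous.
\item[$(H2)$] (Monotonicity) $\la A(t,v_1)-A(t,v_2),v_1-v_2\ra\ge0$.
\item[$(H3)$] (Coercivity) $\la A(t,v),v\ra\ge\delta\|v\|_V^\alpha-g(t)$.
\item[$(H4)$] (Growth) $\|A(t,v)\|_{V^*}\le g(t)^{1/\alpha'}+C\|v\|_V^{\alpha-1}$.
\end{enumerate}
The path spaces, with the usual intersection and sum norms, are
\[
 \cH:=L^2([0,\infty);H),\qquad
 \cV:=L^\alpha([0,\infty);V)\cap\cH,\qquad
 \cV^*=L^{\alpha'}([0,\infty);V^*)+\cH .
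\]
The Fourier transform $\hat w(r)=\int e^{-irt}w(t)\,dt$ takes values in the
complexification of $H$, whose inner product is linear in the first argument.
Let $\cF$ be the domain of the closure of
\[
 \Db\colon D\subset\cV\to\cV^*,\qquad
 D:=\{w\in\cV\mid |r|^\beta\hat w(r)\text{ is square integrable}\}.
\]
Proposition \ref{prp:F} shows that this operator is well defined and closable.

\begin{thm}\label{thm:main}
Suppose that $A$ satisfies $(H1)$--$(H4)$ and that $f\in\cV^*$.
\begin{enumerate}
\item[(i)] For every $x\in H$, equation \eqref{eq:main} has exactly one solution
$u\in L^\alpha([0,T];V)$. For a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:int}
 u(t)=x+\frac{1}{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\big(f(s)-A(s,u(s))\big)\,ds .
\end{equation}
\item[(ii)] Let $x\in V$, and let $\varphi\in L^\alpha([0,\infty);\R)$ equal $1$
on $[0,T+1)$. Then $u$ has an extension to $[0,\infty)$ such that
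\[
 u-x\varphi\in\cF\subset L^\alpha([0,\infty);V)
\]
and $g_{1-\beta}*(u-x\varphi)$ has a continuous $H$-valued version. Any
$\tilde u$ with $\tilde u-x\varphi\in\cF$ that satisfies \eqref{eq:main}
coincides with $u$ on $(0,T)$.
\item[(iii)] Assume further that $f\in L^{\alpha'}([0,T];V^*)$, which is
automatic if $\alpha\ge2$. Then this extension satisfies
$\Db(u-x\varphi)\in L^{\alpha'}([0,\infty);V^*)$, and for $\beta>1/\alpha'$ the
solution has a continuous $V^*$-valued version on $[0,T]$. If
$\beta>\max\{1/\alpha',1/2\}$, the continuity holds for every $f\in\cV^*$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:statement}
$(i)$ This is \cite[Theorem 2.1]{LRS18}, with $x\in H$ allowed in (i). The
equation does not restrict $u$ after time $T$. So, as in the proof given there,
uniqueness refers to $(0,T)$ and the extension depends on $\varphi$.

$(ii)$ In \cite{LRS18} the assertions in (iii) are stated for all $f\in\cV^*$.
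For $\alpha<2$ they can fail in the cases that we have excluded. Take $V=H=\R$,
$A(v)=|v|^{\alpha-2}v$, $x=0$, $T=1$ and
\[
 h(t):=\one_{(0,1/2)}(t)\,(\tfrac12-t)^{-1/2}\,|\log(\tfrac12-t)|^{-1}.
\]
Then $h\in L^2$, and $u:=g_\beta*h\in L^2([0,1])\subset L^\alpha([0,1])$ is the
solution for $f:=\one_{[0,1]}(h+A(u))\in\cV^*$. But
$\Db u=h\notin L^{\alpha'}([0,1])$. If $\beta\le\frac12$, then moreover
$u(t)\to\infty$ as $t\uparrow\frac12$, by Fatou's lemma.
\end{rem}

The only result from nonlinear analysis that we need is the Browder--Minty
theorem, see \cite[Theorem 26.A]{Z90}.

\begin{lem}\label{lem:BM}
Let $E$ be a real separable reflexive Banach space. If $M\colon E\to E^*$ is
monotone and hemicontinuous, and $\la My,y\ra/\|y\|_E\to\infty$ as
$\|y\|_E\to\infty$, then $M$ is surjective.
\end{lem}

For $s>0$ let $\tau_sw:=w(\cdot-s)$, and for $0<\theta<1$ let
$g_{\theta,s}:=g_\theta-\tau_sg_\theta$. This function is $O(t^{\theta-2})$ at
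infinity. Hence it belongs to $L^1$, and also to $L^2$ if $\theta>\frac12$.
Letting $\lambda\to ir$ in its Laplace transform
$(1-e^{-\lambda s})\lambda^{-\theta}$, we get
\begin{equation}\label{eq:FT}
 \hat g_{\theta,s}(r)=(1-e^{-irs})(ir)^{-\theta},\qquad r\neq0 .
\end{equation}
Now put
\[
 \sigma:=\beta/2<\tfrac12,\qquad Jy:=g_\sigma*y,\qquad e_s:=g_{1-\sigma,s}\in L^2 ,
\]
and note that $Je_s=g_1-\tau_sg_1=\one_{[0,s]}$. For $y,\eta\in\cH$ define
\[
 b(y,\eta):=\frac1{2\pi}\int_\R e^{i\pi\sigma\sgn r}\la\hat y(r),\hat\eta(r)\ra\,dr .
\]
This number is real, since replacing $r$ by $-r$ conjugates the integrand.

\begin{lem}\label{lem:b}
For all $y,\eta\in\cH$, $s>0$ and $v\in H$,
\begin{gather}
 |b(y,\eta)|\le\|y\|_\cH\|\eta\|_\cH,\qquad
 b(y,y)=\cos(\pi\sigma)\|y\|_\cH^2,\label{eq:coercive}\\
 b(y,e_sv)=\la(g_{1-\sigma}*y)(s),v\ra .\label{eq:key}
\end{gather}
\end{lem}

\begin{proof}
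Plancherel's theorem gives \eqref{eq:coercive}, after taking the real part in
the second formula. We have
$e^{i\pi\sigma\sgn r}(-ir)^{\sigma-1}=-(ir)^{\sigma-1}$, so by \eqref{eq:FT}
\[
 e^{i\pi\sigma\sgn r}\,\overline{\hat e_s(r)}
 =(e^{irs}-1)(ir)^{\sigma-1}=e^{irs}\hat e_s(r).
\]
By Plancherel's theorem again,
\[
 b(y,e_sv)=\frac1{2\pi}\int_\R e^{irs}\hat e_s(r)\la\hat y(r),v\ra\,dr
 =\la(e_s*y)(s),v\ra .
\]
The last convolution involves $e_s$ only on $(0,s)$, where it equals
$g_{1-\sigma}$.
\end{proof}

We can now solve the equation.

\begin{thm}\label{thm:ex}
For $x\in H$ and $f\in\cV^*$ there is $z\in\cH$ such that
$u:=x\one_{[0,T]}+Jz$ belongs to $L^\alpha([0,\infty);V)$ and
\[
 \Db(Jz)=\one_{[0,T]}f-A(\cdot,u)\quad\text{on }[0,\infty).
\]
\end{thm}

\begin{proof}
\textbf{Step 1}: Let
\[
 E:=\{y\in\cH\mid Jy\in L^\alpha([0,\infty);V)\},\qquad
 \|y\|_E:=\|y\|_\cH+\|Jy\|_{L^\alpha([0,\infty);V)} .
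\]
By Young's inequality, $J\colon\cH\to L^2([0,S];H)$ is bounded for every
$S<\infty$. Hence $y\mapsto(y,Jy)$ identifies $E$ with a closed subspace of
$\cH\times L^\alpha([0,\infty);V)$, so $E$ is separable and reflexive. It also
follows that
\[
 \ell(\eta):=b(e_Tx,\eta)+\int_0^T\la f,J\eta\ra\,dt
\]
defines an element of $E^*$.

\textbf{Step 2}: By \eqref{eq:coercive}, $(H4)$ and H\"older's inequality,
\[
 \la My,\eta\ra:=b(y,\eta)+\int_0^\infty\la A(t,Jy(t)),J\eta(t)\ra\,dt
\]
defines a map $M\colon E\to E^*$. It is hemicontinuous by $(H1)$, $(H4)$ and
dominated convergence. It is monotone by \eqref{eq:coercive} and $(H2)$. It is
coercive because, by \eqref{eq:coercive} and $(H3)$,
\[
 \la My,y\ra\ge\cos(\pi\sigma)\|y\|_\cH^2
 +\delta\|Jy\|^\alpha_{L^\alpha([0,\infty);V)}-\|g\|_{L^1}.
\]
So Lemma \ref{lem:BM} gives $y\in E$ with $My=\ell$.

\textbf{Step 3}: Put $z:=y-e_Tx$, $u:=Jy=x\one_{[0,T]}+Jz$ and
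$h:=\one_{[0,T]}f-A(\cdot,u)$. The equation $My=\ell$ says that
$b(z,\eta)=\int_0^\infty\la h,J\eta\ra\,dt$ for all $\eta\in E$. For $s>0$ and
$v\in V$ we may take $\eta=e_sv$, since $J\eta=\one_{[0,s]}v$. By \eqref{eq:key},
\[
 \la(g_{1-\sigma}*z)(s),v\ra=\int_0^s\la h(t),v\ra\,dt .
\]
As $g_{1-\sigma}*z=g_{1-\beta}*Jz$, this is \eqref{eq:def} for $w=Jz$.
\end{proof}

Two linear facts remain. The first identifies $\cF$, and the second will give
uniqueness. In both proofs $\rho_n(t):=n\rho(nt)$, where
$\rho\in C_c^\infty((0,1))$ is nonnegative with integral $1$. By \eqref{eq:def},
$\Db$ commutes with $\tau_s$ and with convolution by $\rho_n$.

\begin{prp}\label{prp:F}
On $D$ the operator $\Db$ is the Fourier multiplier $(ir)^\beta$. It is closable
from $\cV$ to $\cV^*$, and its closure is $\Db$, in the sense of \eqref{eq:def},
on
\[
 \cF=\{w\in\cV\mid\Db w\in\cV^*\}.
\]
\end{prp}

\begin{proof}
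For $w\in D$ define $h\in L^2(\R;H)$ by $\hat h=(ir)^\beta\hat w$. By
\eqref{eq:FT}, $g_{1-\beta,s}*w=\one_{[0,s]}*h$. Dividing by $s$ and letting
$s\downarrow0$ shows that $h$ is the weak derivative of $g_{1-\beta}*w$ on $\R$.
Thus $h\in\cH$ and $\Db w=h$.

The relation \eqref{eq:def} is preserved when $w$ and $h$ converge in
$L^1_{\rm loc}([0,\infty);V^*)$. This proves closability and the inclusion
``$\subseteq$''. Conversely, let $w\in\cV$ and $\Db w=h\in\cV^*$. Then
$\rho_n*w\in D$, because $|r|^\beta\hat\rho_n(r)$ is bounded. Moreover
$\rho_n*w\to w$ in $\cV$, and $\Db(\rho_n*w)=\rho_n*h\to h$ in $\cV^*$.
\end{proof}

\begin{prp}\label{prp:energy}
If $w\in L^\alpha([0,T];V)$ and $\Db w=h\in L^{\alpha'}([0,T];V^*)$, then
\begin{equation}\label{eq:energy}
 \cos(\pi\sigma)\int_0^Te^{-2t}\|w\|_H^2\,dt\le\int_0^Te^{-2t}\la h,w\ra\,dt .
\end{equation}
\end{prp}

\begin{proof}
Suppose first that $h\in L^2([0,T];H)$. Extend $h$ by zero, and extend $w$ as
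$g_\beta*h$. Then $h_0:=e^{-t}h$ and $w_0:=e^{-t}w=(e^{-t}g_\beta)*h_0$ lie in
$\cH$, and $\hat h_0=(1+ir)^\beta\hat w_0$. Since $|1+ir|\ge1$ and
$|\arg(1+ir)|<\pi/2$,
\[
 \int_0^Te^{-2t}\la h,w\ra\,dt
 =\frac1{2\pi}\int_\R\operatorname{Re}\big[(1+ir)^\beta\big]\|\hat w_0(r)\|^2\,dr
 \ge\cos(\pi\sigma)\|w_0\|_\cH^2 .
\]
In general, $\rho_n*h=\rho_n'*g_1*h=\rho_n'*g_{1-\beta}*w$ is a bounded
$V$-valued function on $[0,T]$. So \eqref{eq:energy} holds for the pair
$\rho_n*w$, $\rho_n*h$, which converges to $w$, $h$ in
$L^\alpha([0,T];V)\times L^{\alpha'}([0,T];V^*)$. Let $n\to\infty$, using
Fatou's lemma along a subsequence on the left.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Existence: Take $z$ and $u$ from Theorem \ref{thm:ex}, and put $w:=Jz$ and
$h:=\Db w=\one_{[0,T]}f-A(\cdot,u)$. On $(0,T)$ we have $w=u-x$. Hence $u$ solves
\eqref{eq:main}, and \eqref{eq:int} is the second form of \eqref{eq:def}.

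Now let $x\in V$, so that $w\in L^\alpha([0,\infty);V)$, and set
\[
 \tilde w:=w-\tau_Tw=g_{\sigma,T}*z .
\]
The first expression shows that $\tilde w\in L^\alpha([0,\infty);V)$ and that
$\tilde w=w$ on $(0,T)$. The second shows that $\tilde w\in\cH$, because
$g_{\sigma,T}\in L^1$. Also $\Db\tilde w=h-\tau_Th\in\cV^*$ by $(H4)$. Thus
$\tilde w\in\cF$ by Proposition \ref{prp:F}, and $x\varphi+\tilde w$ is the
extension required in (ii).

The convolution of an $L^q$-function with an $L^{q'}$-function is continuous.
Since $g_{1-\sigma}\in L^2_{\rm loc}$, the function
$g_{1-\beta}*\tilde w=g_{1-\sigma}*(z-\tau_Tz)$ is therefore continuous in $H$.
If $f\in L^{\alpha'}([0,T];V^*)$, then $h$ and $h-\tau_Th$ belong to
$L^{\alpha'}([0,\infty);V^*)$. The continuity statements in (iii) follow from
\eqref{eq:int}, since $g_\beta\in L^\alpha_{\rm loc}$ for $\beta>1/\alpha'$ and
$g_\beta\in L^2_{\rm loc}$ for $\beta>1/2$.

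Uniqueness: Let $u_1,u_2\in L^\alpha([0,T];V)$ be solutions. Then $w:=u_1-u_2$
satisfies $\Db w=A(\cdot,u_2)-A(\cdot,u_1)\in L^{\alpha'}([0,T];V^*)$. By $(H2)$
the right-hand side of \eqref{eq:energy} is at most $0$, so $w=0$. By Proposition
\ref{prp:F} this applies in particular to the functions $\tilde u$ in (ii).
\qed

\bigskip

We turn to the stochastic equation
\begin{equation}\label{eq:spde}
 \Db(X-x)+A(t,X(t))=\partial_t^\gamma\int_0^tB(s)\,dW(s),\qquad 0<t<T .
\end{equation}
Here $\gamma\in(0,1]$, and $W$ is a cylindrical Wiener process on a separable
Hilbert space $U$ with respect to a normal filtration $(\mathscr F_t)$. The map
$B$ is measurable from $[0,T]$ to the Hilbert--Schmidt operators $L_{HS}(U;H)$.
As in \cite{LRS18}, \eqref{eq:spde} means that a.s., for a.e.\ $t\in[0,T]$,
\[
 X(t)=x-\big(g_\beta*A(\cdot,X)\big)(t)+F(t),\qquad
 F(t):=\int_0^tg_{1+\beta-\gamma}(t-s)B(s)\,dW(s).
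\]
We set $F:=0$ after time $T$.

\begin{thm}\label{thm:stoch}
Let $A$ satisfy $(H1)$--$(H4)$. Suppose that either $\gamma<\beta+\frac12$ and
$B\in L^\infty([0,T];L_{HS}(U;H))$, or $\gamma\le\beta$ and
$B\in L^2([0,T];L_{HS}(U;H))$. Then $F$ has a continuous $H$-valued version on
$[0,T]$.

If $F\in L^\alpha([0,T];V)$ a.s., then for every $x\in V$ equation
\eqref{eq:spde} has a unique adapted solution $X$ with paths in
$L^\alpha([0,T];V)$. Almost surely, $u:=X-F$ has the properties in Theorem
\ref{thm:main}\,(ii) and (iii). Moreover $g_{1-\beta}*(X-x\varphi)$ has a
continuous $H$-valued version, and for $\beta>1/\alpha'$ the process $X$ has a
continuous $V^*$-valued version on $[0,T]$.
\end{thm}

\begin{proof}
Let $N(t):=\int_0^tB\,dW$. If $\gamma=\beta$, then $F=N$. If $\gamma<\beta$, then
$F=g_{\beta-\gamma}*N$ by the stochastic Fubini theorem. Both are continuous.
Otherwise $\theta:=1+\beta-\gamma\in(\frac12,1)$, and It\^o's isometry and
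scaling give
\[
 \mathbb E\|F(t+s)-F(t)\|_H^2\le\|B\|_{L^\infty}^2\|g_{\theta,s}\|_{L^2}^2
 =c\,s^{2\theta-1}.
\]
As $F$ is Gaussian, Kolmogorov's criterion applies.

By $(H3)$, $(H4)$ and Young's inequality, there is a constant $c$ such that
\begin{equation}\label{eq:shift}
 \la A(t,v),v-v_0\ra\ge\tfrac\delta2\|v\|_V^\alpha-c\big(g(t)+\|v_0\|_V^\alpha\big),
 \qquad v,v_0\in V .
\end{equation}
Let $G\in L^\alpha([0,T];V)$, extended by zero. By \eqref{eq:shift} and $(H4)$,
the operator $(t,v)\mapsto A(t,v+G(t))$ satisfies $(H1)$--$(H4)$, with new
constants and with a multiple of $g+\|G\|_V^\alpha$ in place of $g$. Let $u_G$ be
the solution that Theorem \ref{thm:main} gives for this operator and $f=0$, and
put $X_G:=u_G+G$. Then $X:=X_F$ is the unique pathwise solution. Together with
the continuity of $F$, this proves everything except adaptedness.

Fix $t\le T$. By uniqueness, $u_G|_{[0,t]}$ depends only on $G|_{[0,t]}$. Apply
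Proposition \ref{prp:energy} on $[0,t]$ to $u_G-x$. This gives
$\int_0^te^{-2s}\la A(s,X_G),X_G-G-x\ra\,ds\le0$. So by \eqref{eq:shift} and
$(H4)$, $A(\cdot,X_G)$ stays bounded in $L^{\alpha'}([0,t];V^*)$ when $G$ stays
bounded in $L^\alpha([0,t];V)$. Applied to $u_G-u_{G'}$, the same proposition and
$(H2)$ give
\[
 \cos(\pi\sigma)\int_0^te^{-2s}\|u_G-u_{G'}\|_H^2\,ds
 \le\int_0^te^{-2s}\la A(s,X_G)-A(s,X_{G'}),G-G'\ra\,ds .
\]
Hence $G\mapsto u_G$ is continuous from $L^\alpha([0,t];V)$ to $L^2([0,t];H)$.

Simple $H$-valued functions are dense in the dual of $L^\alpha([0,t];V)$. By
Pettis' theorem, $F|_{[0,t]}$ is therefore an $\mathscr F_t$-measurable element
of this space. Thus $Y(t):=\int_0^tu_F\,ds$ is a continuous adapted $H$-valued
process. The limit of $n(Y(t)-Y(t-1/n))$, set to $0$ where it does not exist, is
an adapted $dt$-version of $u_F$.
\end{proof}

\begin{rem}
In \cite[Theorem 2.7]{LRS18} the hypothesis on $F$ is written as $F\in V$
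a.e. The integrability that we require is forced by the conclusion of that
theorem. Indeed, that conclusion gives $X-F\in L^\alpha([0,T];V)$ and
$A(\cdot,X)\in L^{\alpha'}([0,T];V^*)$. By $(H3)$ and Young's inequality, $X$
then lies in $L^\alpha([0,T];V)$, and hence so does $F$.
\end{rem}

\section{Application to Examples}

We briefly recover the two applications in \cite{LRS18}. Let $\cO\subset\R^d$ be
open and bounded, and let $p\ge2$ and $\alpha:=p$.

\subsection{Time-fractional porous medium equation}

Let $\Psi\colon\R\to\R$ be continuous and nondecreasing, with
$s\Psi(s)\ge c_1|s|^p-c_2$ and $|\Psi(s)|\le c_3|s|^{p-1}+c_4$ for some positive
constants. Take $V:=L^p(\cO)$ and $H:=(H_0^{1,2}(\cO))^*$. In this triple
$A(v):=-\Delta\Psi(v)$ acts by $\la A(v),w\ra=\int_\cO\Psi(v)w\,d\xi$, see
\cite[Lemma 4.1.13]{LR15}.

\begin{thm}
Theorems \ref{thm:main} and \ref{thm:stoch} apply to $A(v)=-\Delta\Psi(v)$.
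\end{thm}

\begin{proof}
Dominated convergence gives $(H1)$, and the monotonicity of $\Psi$ gives $(H2)$.
The two bounds on $\Psi$ give $(H3)$ and $(H4)$ with a constant function $g$. To
make $g$ integrable, replace $\Psi(s)$ by $|s|^{p-2}s$ for $t>T$, where one can
then take $g=0$. This does not change the equation on $(0,T)$.
\end{proof}

\subsection{Time-fractional $p$-Laplace equation}

Take $V:=H_0^{1,p}(\cO)$ with norm $\|\nabla v\|_{L^p}$, and $H:=L^2(\cO)$.
Define $A$ by $\la A(v),w\ra:=\int_\cO|\nabla v|^{p-2}\nabla v\cdot\nabla w\,d\xi$.

\begin{thm}
Theorems \ref{thm:main} and \ref{thm:stoch} apply to
$A(v)=-\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. In particular, the
deterministic equation is uniquely solvable for every $x\in L^2(\cO)$.
\end{thm}

\begin{proof}
The map $\zeta\mapsto|\zeta|^{p-2}\zeta$ is the gradient of a convex
$C^1$-function on $\R^d$. This gives $(H2)$ and, by dominated convergence,
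$(H1)$. Finally $\la A(v),v\ra=\|v\|_V^p$, and
$\|A(v)\|_{V^*}\le\|v\|_V^{p-1}$ by H\"older's inequality.
\end{proof}

\end{document}
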